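# Correspondences, projectively flat metrics and holomorphic $L^2$ torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Farber and Mathai state that the relative holomorphic $L^2$ torsion of two flat Hilbertian bundles, formed with an isomorphism of their determinant line bundles, is independent of all metrics. This statement is false, already for the trivial bundle of rank two on a Riemann surface, so it has no proof at full strength. We determine exactly when it is true, and give a short proof covering all those cases. The proof also establishes the statement for projectively flat metrics on any two bundles of equal dimension, when the isomorphism is flat. It allows an arbitrary Hermitian metric on the manifold and uses no local index theorem.

## §0. Introduction

Holomorphic torsion goes back to Ray and Singer [RS]. They showed that the quotient of the torsions of two acyclic unitary flat bundles of equal rank does not depend on the Hermitian metric of the manifold. Quillen [Q] turned the torsion into a metric on a determinant line. Bismut, Gillet and Soulé [BGS] computed its dependence on all metrics in the Kähler case. For the de Rham complex, Farber [F] showed that an isomorphism of flat determinant bundles induces a *correspondence* between the determinant lines of cohomology.

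Carey, Farber and Mathai [CFM2] defined a holomorphic $L^2$ torsion $\rho^p_{\mathcal E}(g,h)$ for bundles of Hilbertian modules over a finite von Neumann algebra $\mathcal A$. Their main result, Theorem 6.12, makes the following assertion. (All numbers refer to the arXiv version of [CFM2].)

> $(*)$ Suppose that $\mathcal E,\mathcal F$ are flat Hilbertian bundles of $D$-class on a compact complex manifold $X$, and that $\varphi:\det\mathcal E\to\det\mathcal F$ is an isomorphism. Then
> $$\rho^p_\varphi=\rho^p_{\mathcal E}(g,h_1)\otimes\rho^p_{\mathcal F}(g,h_2)^{-1}$$
> is the same for all Hermitian metrics $g$ with $\bar\partial\partial\omega_g=0$ and all $h_1,h_2$ with $\varphi(h_1)=h_2$ in $\det\mathcal F$.

**The assertion $(*)$ is false.** Let $X$ be a Riemann surface, $\mathcal A=\mathbb C$, $\mathcal E=\mathcal F=X\times\mathbb C^2$ and $\varphi=\mathrm{id}$. Replacing the standard metric $h_1$ by $\operatorname{diag}(e^{-f},e^{f})$ preserves its determinant, but multiplies $\rho_\varphi^p$ by $\exp(-\frac1{8\pi}\int_X|df|^2)$. We prove the following two results in place of $(*)$.

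The first (Theorem 3.4) is a corrected form. *Suppose the fibres have equal von Neumann dimension and $\varphi$ is pluriharmonic, for example flat. Then $\rho^p_\varphi$ is the same for all Hermitian $g$ and all projectively flat $h_1,h_2$ with $\varphi(h_1)=h_2$.* This contains the unitary case [CFM2, Theorem 5.5].

The second (Theorem 4.1) shows that the first covers every case in which $(*)$ is true. *For nonzero bundles on a connected manifold of positive dimension, $(*)$ holds if and only if the fibres are irreducible $\mathcal A$-modules of equal dimension and $\varphi$ is pluriharmonic.*

The argument of [CFM2, §6] uses Getzler's rescaling, a conjugation due to Donnelly, and Mehler's formula. We need none of these. For a projectively flat metric, the Laplacian is locally that of a line bundle tensored with the identity. The variation of the torsion therefore sees only the dimension and the determinant. No result of [CFM2] is assumed. We use the foundations needed to define the torsion and the standard heat kernel facts stated in 1.4.

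Several ideas are borrowed.

- The identity (6) and the cancellation of local terms between two bundles come from [RS]. Cappell and Miller [CM, Corollary 4.5] use this cancellation for non-unitary flat bundles, with a different torsion built from non-self-adjoint Laplacians.
- Theorem 2.1 is [CFM2, Theorem 4.5], up to the sign of the local term. We follow its proof, shortened by integrating in the parameter first.
- The maximum principle argument in Lemma 3.3 is the familiar one from the theory of Hermitian–Einstein metrics (cf. [Do]).
- The counting of weights in Lemma 4.2 is Gilkey's method [Gi], [AG].
- For finite rank bundles on Kähler manifolds, the failure of $(*)$ can also be read off from [BGS, Theorem 1.23]. We know of no place where this conflict, or Theorem 4.1, is recorded.

Section 1 fixes definitions, and §2 proves the variation formula. The corrected theorem is in §3 and the exact range of $(*)$ is in §4. In §5 we compute the counterexample and locate the error in [CFM2].

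## §1. Preliminaries

### 1.1. Hilbertian modules

We use the language of [CFM1]. Fix a finite von Neumann algebra $\mathcal A$ with a finite, normal, faithful trace $\tau$. The commutant $\mathcal B(M)$ of a finitely generated Hilbertian module $M$ has a canonical faithful trace $\operatorname{Tr}_\tau$, invariant under isomorphisms of modules. Put $\dim_\tau M=\operatorname{Tr}_\tau1$. Call $M$ *irreducible* if $\mathcal B(M)=\mathbb C$. For $\mathcal A=\mathbb C$ this means that $M$ is a line.

The Fuglede–Kadison determinant is multiplicative. Along a smooth path of positive invertible operators it satisfies
$$\partial_u\log\operatorname{Det}_\tau C_u=\operatorname{Tr}_\tau(C_u^{-1}\dot C_u).\tag{1}$$
The oriented real line $\det M$ is generated by the admissible scalar products, subject to
$$\langle C\cdot,\cdot\rangle=(\operatorname{Det}_\tau C)^{-1/2}\langle\cdot,\cdot\rangle.\tag{2}$$
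Logarithms of positive elements of an oriented line are taken relative to a fixed positive element.

### 1.2. Determinant line bundles

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge1$, the integer $0\le p\le n$ is fixed, and fibres are nonzero and finitely generated. A Hilbertian bundle is *holomorphic*, respectively *flat*, if its transition functions are holomorphic, respectively locally constant.

In a flat trivialisation, write a Hermitian metric as $h=\langle G\cdot,\cdot\rangle$ and put
$$\ell(h)=\log\operatorname{Det}_\tau G.$$
By (2), $h$ defines the section $e^{-\ell(h)/2}\langle\cdot,\cdot\rangle$ of the determinant line bundle.

Let $\mathcal E,\mathcal F$ be flat, with fibres $M_1,M_2$ of dimensions $m_1,m_2$. Let $\varphi:\det\mathcal E\to\det\mathcal F$ be a smooth isomorphism. We assume that it preserves orientation, since otherwise $\varphi(h_1)=h_2$ has no solution. In flat trivialisations, $\varphi$ is multiplication by a function $e^{\psi/2}$, and $\varphi(h_1)=h_2$ means
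$$\ell(h_1)-\ell(h_2)=\psi.\tag{3}$$
We call such a pair *compatible*. Any pair becomes compatible when $h_2$ is multiplied by a suitable positive function.

The local function $\psi$ is determined up to a constant. We call $\varphi$ *flat* if $d\psi=0$, and *pluriharmonic* if $\partial\bar\partial\psi=0$.

### 1.3. Holomorphic $L^2$ torsion

Let $\mathcal E$ be holomorphic, and let $g,h$ be Hermitian metrics on $X,\mathcal E$. Let $\square=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ act on $\mathcal E$-valued $(p,*)$-forms, and let $P$ be the orthogonal projection onto its kernel. The operator $N$ multiplies $(p,q)$-forms by $q$. We write $\operatorname{Tr}^s_\tau$ for the trace with signs $(-1)^q$, and $\operatorname{tr}^s_\tau$ for its fibrewise version.

The reduced cohomology $H^{p,q}=\ker\bar\partial/\operatorname{cl}(\operatorname{im}\bar\partial)$ is a Hilbertian module independent of the metrics. Harmonic representatives give it a scalar product. These scalar products define a positive element $\rho'$ of
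$$\det H^{p,*}(X,\mathcal E)=\bigotimes_q(\det H^{p,q})^{(-1)^q}.$$

The bundle is of *$D$-class* if $\int_1^\infty\operatorname{Tr}_\tau(e^{-t\square}-P)\,dt/t$ is finite in every bidegree. This condition is independent of the metrics (cf. [GS], [BFKM]). For such a bundle put $\theta(t)=\operatorname{Tr}^s_\tau N(e^{-t\square}-P)$ and
$$\zeta'(0)=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\theta(t)\,dt+\int_1^\infty\theta(t)\frac{dt}t,\tag{4}$$
where the first integral is continued meromorphically from $\Re s>n$. The torsion is
$$\rho^p_{\mathcal E}(g,h)=e^{\zeta'(0)/2}\rho'.$$
The definition in [CFM2] inserts $e^{-\lambda t}$ in the integrals and lets $\lambda\downarrow0$, which gives (4).

### 1.4. Heat kernels

We use the following standard properties of $\square$, and of smooth families $\square_u$ of such operators.

**(a)** For $t>0$, the operator $e^{-t\square_u}$ has an $\mathcal A$-linear kernel that is smooth in $(t,u,x,y)$. Its trace is the integral of the fibrewise trace over the diagonal. The graded trace vanishes on the graded commutator of an $\mathcal A$-linear differential operator with an $\mathcal A$-linear smoothing operator. In each degree, Duhamel's formula gives
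$$\partial_u\operatorname{Tr}_\tau e^{-t\square_u}=-t\operatorname{Tr}_\tau(\dot\square_ue^{-t\square_u}).$$

**(b)** As $t\to0$ there is an expansion in endomorphism-valued densities
$$e^{-t\square}(x,x)\sim\sum_{k\ge0}t^{k-n}a_k(x),\qquad a_0=(2\pi)^{-n}\mathrm{vol}_g.$$
It is uniform in $x$ and locally uniform in $u$.

**(c)** In local coordinates and a local trivialisation, write
$$\square=-(\gamma^{\mu\nu}\partial_\mu\partial_\nu+b^\mu\partial_\mu+c),$$
where $\gamma$ is scalar. Give $\partial^\alpha\gamma$, $\partial^\alpha b$, $\partial^\alpha c$ the weights $|\alpha|$, $|\alpha|+1$, $|\alpha|+2$. Then $a_k(x)$ is a universal noncommutative polynomial in the variables of positive weight at $x$. It is homogeneous of weight $2k$, and its scalar coefficients depend smoothly on $\gamma(x)$.

See [BGV, Chapter 2] and [Gi, §§1.7–1.8]. Those constructions use estimates in operator norm and apply unchanged to coefficients in $\mathcal B(M)$. The calculus for Hilbertian bundles is developed in [BFKM, §§2–3].

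To recall the origin of (c), $a_k$ is a constant multiple of the integral in $\lambda$ and $\xi$ of $e^{-\lambda}r_{2k}$, where $r_{-1}=0$ and
$$r_0=(\gamma(\xi,\xi)-\lambda)^{-1},\qquad r_j=r_0\big(i\xi_\mu(2\gamma^{\mu\nu}\partial_\nu+b^\mu)r_{j-1}-\square r_{j-2}\big).$$
By induction $r_j$ has weight $j$, whatever algebra contains $b$ and $c$.

### 1.5. Weighted line bundles

Let $f$ be a real function on an open subset of $X$. Let $\square^f$ be the Laplacian on $(p,*)$-forms with values in the ordinary trivial line bundle with metric $e^{-f}$. Denote its coefficient $a_n$ by $a(f)$, and define the $2n$-form
$$\chi(f)=\operatorname{tr}^s a(f).$$

**1.6. Lemma.** *The expression $a(sf)$ is a polynomial $\sum_j s^ja^{(j)}$ in $s$. Suppose that $h=\langle e^{-fS}\cdot,\cdot\rangle$ in a holomorphic trivialisation of $\mathcal E$, where $S\in\mathcal B(M)$ is constant and self-adjoint. Then*
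$$a_n=\sum_j a^{(j)}\otimes S^j.$$
*In particular, $a_n=a(f)\otimes1$ if $h=e^{-f}\langle\cdot,\cdot\rangle$.*

*Proof.* Let $\bar\partial^*$ be the adjoint for $f=0$. The commutator $\iota=[f,\bar\partial^*]$ is a bundle map. The adjoint for $h$ is $e^{fS}\bar\partial^*e^{-fS}=\bar\partial^*+\iota\otimes S$. Hence
$$\square=\square^0\otimes1+(\bar\partial\iota+\iota\bar\partial)\otimes S.$$
This is $\square^{sf}$ with $S$ substituted for $s$. Substitution is an algebra homomorphism, so both assertions follow from 1.4(c). ∎

## §2. Variation of holomorphic $L^2$ torsion

Let $\mathcal E$ be a holomorphic Hilbertian bundle of $D$-class, with smooth families of metrics $g_u,h_u$. The $L^2$ scalar products satisfy $(\cdot,\cdot)_u=(A_u\cdot,\cdot)_0$ for a positive invertible bundle map $A_u$. Put $Z_u=A_u^{-1}\dot A_u$.

**2.1. Theorem.** *The torsion is smooth in $u$, and*
$$\partial_u\log\rho^p_{\mathcal E}(g_u,h_u)=-\frac12\int_X\operatorname{tr}^s_\tau\big(Z_u\,a_n(u)\big).\tag{5}$$

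We treat the two factors of the torsion separately.

**2.2. Proposition.** *For every $v$,*
$$\zeta_v'(0)-\zeta_0'(0)=\int_0^v\Big(\operatorname{Tr}^s_\tau(Z_uP_u)-\int_X\operatorname{tr}^s_\tau(Z_ua_n(u))\Big)du.$$

*Proof.* The adjoint of $\bar\partial$ is $\delta=A_u^{-1}\bar\partial_0^*A_u$. Thus $\dot\delta=\delta Z-Z\delta$ and $\dot\square=\bar\partial\dot\delta+\dot\delta\bar\partial$. The heat operator commutes with $\bar\partial$ and $\delta$, and $[N,\bar\partial]=\bar\partial$. So 1.4(a) gives
$$\operatorname{Tr}^s_\tau(N\dot\square e^{-t\square})=\operatorname{Tr}^s_\tau(\bar\partial\dot\delta e^{-t\square})=\operatorname{Tr}^s_\tau(Z\square e^{-t\square}).$$
The dimensions of the cohomology modules do not depend on $u$. Therefore
$$\partial_u\theta_u(t)=t\,\partial_t\operatorname{Tr}^s_\tau(Z_ue^{-t\square_u}).\tag{6}$$

Put $k(t)=\int_0^v\operatorname{Tr}^s_\tau(Z_ue^{-t\square_u})\,du$, so that $\theta_v-\theta_0=tk'(t)$. By 1.4(b), $k$ has an expansion at $t=0$ with constant term
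$$k_0=\int_0^v\!\int_X\operatorname{tr}^s_\tau(Z_ua_n(u))\,du.$$
For $t\ge1$, the integrand defining $k$ is bounded by $\|Z_u\|\operatorname{Tr}_\tau e^{-\square_u}$. Normality of the trace and dominated convergence give
$$k(\infty)=\int_0^v\operatorname{Tr}^s_\tau(Z_uP_u)\,du.$$

For $\Re s>n$,
$$\int_0^1t^sk'(t)\,dt=k(1)-s\int_0^1t^{s-1}k(t)\,dt.$$
The continuation of the right side is regular at $s=0$, with value $k(1)-k_0$. Since $1/\Gamma(s)=s+O(s^2)$, formula (4) yields
$$\zeta_v'(0)-\zeta'_0(0)=\big(k(1)-k_0\big)+\big(k(\infty)-k(1)\big)=k(\infty)-k_0.$$
This is the assertion. ∎

**2.3. Proposition.** *The element $\rho'(u)$ is smooth in $u$, and $\partial_u\log\rho'(u)=-\frac12\operatorname{Tr}^s_\tau(Z_uP_u)$.*

*Proof.* Fix a degree $q$. Let $V=\operatorname{cl}(\operatorname{im}\bar\partial)$, and let $\Pi$ be the projection onto $V$ that is orthogonal for $u=0$. The harmonic representative $s_u\eta$ of a class $\eta$ is characterised by $\Pi A_us_u\eta=0$. Hence
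$$s_u=s_0-(\Pi A_u|_V)^{-1}\Pi A_us_0.$$
The inverse exists because $A_u$ is positive and invertible. So $s_u$ is smooth, and $\dot s_u$ takes values in $V$, which is $u$-orthogonal to the image of $s_u$. It follows that
$$\partial_u(s_u\eta,s_u\eta')_u=(P_uZ_us_u\eta,s_u\eta')_u.$$

Write the scalar product on $H^{p,q}$ as $\langle C_u\cdot,\cdot\rangle_0$. The last formula says that $C_u^{-1}\dot C_u=s_u^{-1}P_uZ_us_u$. Its trace is that of $Z_uP_u$ in degree $q$. Now apply (1) and (2), and sum over $q$ with signs. ∎

*Proof of Theorem 2.1.* Integrate Proposition 2.3 from $0$ to $v$ and add half of Proposition 2.2. The terms containing $P_u$ cancel, leaving the integrated form of (5). The right side of (5) is smooth in $u$ by 1.4(c). ∎

## §3. Projectively flat metrics, correspondences and relative torsion

### 3.1. Definition

Let $\mathcal E$ be flat, with fibre $M$ of dimension $m$. Write $h=\langle G\cdot,\cdot\rangle$ in a holomorphic trivialisation. Its Chern connection $d+G^{-1}\partial G$ has curvature
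$$R(h)=\bar\partial(G^{-1}\partial G).$$
Call $h$ *projectively flat* if $R(h)$ is a scalar form times the identity. By (1), $\operatorname{Tr}_\tau R(h)=\bar\partial\partial\ell(h)$. A projectively flat metric therefore satisfies
$$R(h)=-\tfrac1m\,\partial\bar\partial\ell(h)\cdot1.\tag{7}$$

Parallel metrics are projectively flat, and the property survives multiplication by a positive function. If $M$ is irreducible, every metric is projectively flat.

**3.2. Lemma.** *If $R(h)=\partial\bar\partial f\cdot1$ on a ball, with $f$ real, then $h=e^{-f}\langle\cdot,\cdot\rangle$ in some holomorphic trivialisation over that ball.*

*Proof.* The Chern connection of $e^fh$ has zero curvature, and its connection form takes values in the Banach algebra $\mathcal B(M)$. Parallel transport from the centre gives an $\mathcal A$-linear trivialisation by parallel sections. These sections are holomorphic, and $e^fh$ is constant in this trivialisation. ∎

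**3.3. Lemma.** *If $h$ and $h'=h(A\cdot,\cdot)$ are projectively flat, then so is $h_u=h(A^u\cdot,\cdot)$ for every real $u$. Moreover, $\ell(h_u)=(1-u)\ell(h)+u\ell(h')$.*

*Proof.* The last formula follows from $\operatorname{Det}_\tau A^u=(\operatorname{Det}_\tau A)^u$.

For the first assertion, we may multiply $A$ by a positive function and assume $\operatorname{Det}_\tau A=1$. Then $R(h')=R(h)$ by (7). In a trivialisation given by Lemma 3.2 for $h$, this reads $\bar\partial(A^{-1}\partial A)=0$. In holomorphic coordinates we obtain
$$\sum_j\partial_{\bar j}\partial_j\operatorname{Tr}_\tau A=\sum_j\operatorname{Tr}_\tau\big((\partial_jA)^*A^{-1}\partial_jA\big)\ge0.$$
The globally defined function $\operatorname{Tr}_\tau A$ is thus subharmonic in each such chart. Since $X$ is compact and connected, it is constant.

Faithfulness of the trace now gives $\partial_jA=0$, and taking adjoints gives $\partial_{\bar j}A=0$. So $A$ is constant in the trivialisation, and $R(h_u)=R(h)$. ∎

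**3.4. Theorem.** *Let $\mathcal E,\mathcal F$ be flat Hilbertian bundles of $D$-class with $m_1=m_2=m$, and let $\varphi$ be pluriharmonic. Then $\rho^p_\varphi$ has the same value for all Hermitian metrics $g$ on $X$ and all compatible pairs of projectively flat metrics $h_1,h_2$.*

*Proof.* Join two choices of $g$ by a line segment, and two choices of each $h_j$ by the path of Lemma 3.3. Both $\ell(h_{j,u})$ are affine in $u$, so the compatibility condition (3) holds along the path. It suffices to show that the integrands in (5) for $\mathcal E$ and $\mathcal F$ agree.

Fix $u$ and a small ball. In flat trivialisations, the operators $Z$ of the two bundles are
$$Z_j=Z^X\otimes1+1\otimes G_j^{-1}\dot G_j\qquad(j=1,2),$$
where $Z^X$ depends only on the family $g_u$.

Put $f=-\ell(h_1)/m$. By (3), (7) and $\partial\bar\partial\psi=0$, both curvatures equal $\partial\bar\partial f\cdot1$. Lemmas 3.2 and 1.6 show that both bundles have $a_n=a(f)\otimes1$. This expression is unchanged by a change of trivialisation of the bundle. Using (1), the two integrands are
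$$m\operatorname{tr}^s\big(Z^Xa(f)\big)+\partial_u\ell(h_{j,u})\,\chi(f)\qquad(j=1,2).$$
They agree by (3), because $\psi$ does not depend on $u$. ∎

**3.5. Corollary.** *For two unitary flat bundles of $D$-class and equal dimension, equipped with their parallel metrics, $\rho^p_{\mathcal E}\otimes(\rho^p_{\mathcal F})^{-1}$ does not depend on $g$.*

*Proof.* The isomorphism defined by $\varphi(h_1)=h_2$ is flat, so Theorem 3.4 applies. ∎

### 3.6. Correspondences

Suppose the bundles in Theorem 3.4 admit projectively flat metrics. After multiplying one of them by a function, these metrics are compatible. The rule
$$\widehat\varphi^{\,p}\big(\rho^p_{\mathcal E}(g,h_1)\big)=\rho^p_{\mathcal F}(g,h_2)$$
then defines an isomorphism $\det H^{p,*}(X,\mathcal E)\to\det H^{p,*}(X,\mathcal F)$ independent of these choices. By its definition, the assignment $\varphi\mapsto\widehat\varphi^{\,p}$ respects identities and composition.

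## §4. Relative torsion for arbitrary metrics

**4.1. Theorem.** *Let $\mathcal E,\mathcal F$ be flat Hilbertian bundles of $D$-class, with $\varphi$ as in 1.2. The following are equivalent.*

1. *$\rho^p_\varphi$ is independent of the Hermitian metric $g$ and of the compatible pair $(h_1,h_2)$.*
2. *For some Hermitian metric $g$, it is independent of the compatible pair.*
3. *The $\mathcal A$-modules $M_1,M_2$ are irreducible, $m_1=m_2$, and $\varphi$ is pluriharmonic.*

On a manifold admitting a metric with $\bar\partial\partial\omega_g=0$, the conclusion of $(*)$ follows from condition 1 and implies condition 2. It is therefore equivalent to condition 3. In particular, it fails whenever $\mathcal A=\mathbb C$ and one of the ranks exceeds one, and whenever $\mathcal A$ is a $\mathrm{II}_1$ factor.

The proof needs two lemmas.

**4.2. Lemma.** *For any Hermitian metric $g$, one has $\chi(f)=\sum_{j=0}^n\chi_j(f)$, where $\chi_j$ is a homogeneous polynomial of degree $j$ in the derivatives of $f$. The top term is*
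$$\chi_n(f)=\kappa\,(i\partial\bar\partial f)^n,\qquad\kappa=\binom np\frac1{n!\,(2\pi)^n}.$$

*Proof.* Use holomorphic coordinates centred at $x$ and the frame $dz^I\wedge d\bar z^J$. Give a derivative of order $r$ of $f$ or $g$ the weight $r$. The formula for the adjoint in Lemma 1.6 shows that the coefficients $b$ and $c$ of $\square^f$ have weights one and two. By 1.4(c), $\chi(f)(x)$ is a universal polynomial of weight $2n$ in derivatives of positive order of $f$ and $g$, with coefficients depending on $g(x)$.

If $F$ is holomorphic, replacing $f$ by $f-F-\bar F$ conjugates $\square^f$ by $e^F$. This leaves $\chi(f)$ unchanged. With $F$ of degree at most two, we can remove the first derivatives and the pure second derivatives of $f$ at $x$, without changing its other derivatives of positive order.

Every remaining derivative of $f$ has weight at least two. So the degree of $\chi$ in $f$ is at most $n$, and $\chi_n(f)(x)$ depends only on $g(x)$ and the matrix $f_{j\bar k}(x)$. After a linear change of coordinates, it suffices to compute $\chi_n$ for the Euclidean metric and $f=\sum\lambda_j|z_j|^2$.

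In this case $|d\bar z_j|^2=2$, and
$$\bar\partial^*=2\sum_j\iota_j(-\partial_j+\lambda_j\bar z_j),$$
where $\iota_j$ is contraction with $\partial/\partial\bar z_j$. On the coefficient of $dz^I\wedge d\bar z^J$, the Laplacian is therefore
$$L+2\sum_{j\in J}\lambda_j,\qquad\text{where}\quad L=2\sum_j(-\partial_j+\lambda_j\bar z_j)\partial_{\bar j}.$$
Adding a constant $\mu$ to $L$ multiplies its heat expansion by $e^{-t\mu}$. Summing over $I$ and $J$ with signs $(-1)^{|J|}$ gives the expansion
$$\binom np\prod_{j=1}^n(1-e^{-2t\lambda_j})\cdot(2\pi t)^{-n}(1+O(t))\,\mathrm{vol}.$$
Its constant term is $\binom np\pi^{-n}\lambda_1\cdots\lambda_n\,\mathrm{vol}=\kappa(i\partial\bar\partial f)^n$. ∎

**4.3. Lemma.** *Let $\beta$ be a nonzero closed real $(k,k)$-form on a coordinate ball $U$, where $0\le k\le n$. Then some real $f\in C_c^\infty(U)$ satisfies*
$$\int_Uf\,(i\partial\bar\partial f)^{n-k}\wedge\beta\ne0.$$

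*Proof.* By Stokes' theorem, the multilinear form
$$\int_Uf_0\;i\partial\bar\partial f_1\wedge\dots\wedge i\partial\bar\partial f_{n-k}\wedge\beta$$
on real test functions is symmetric. If it vanishes on the diagonal, it vanishes identically by polarisation. Since $f_0$ is arbitrary, the form multiplying $f_0$ then vanishes pointwise.

At a given point, the $i\partial\bar\partial f_j$ can be arbitrary real $(1,1)$-forms. Their products span the $(n-k,n-k)$-forms. This forces $\beta=0$, a contradiction. ∎

*Proof of Theorem 4.1.* Condition 3 implies condition 1 by Theorem 3.4, since every metric is then projectively flat. Condition 1 clearly implies condition 2.

Assume condition 2 and fix its metric $g$. Take a small coordinate ball $U$ about an arbitrary point, with flat trivialisations near its closure. Choose metrics that are constant on $U$, and rescale the second to make the pair compatible. On $U$ we then have
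$$h_1=\langle\cdot,\cdot\rangle,\qquad h_2=e^{-w}\langle\cdot,\cdot\rangle,\qquad w=\psi/m_2.$$
For real $f\in C_c^\infty(U)$, put
$$Q_f(s)=\int_Uf\,\chi(sf),\qquad I(f)=\int_Uf\,(i\partial\bar\partial f)^n.$$
By Lemma 4.2, $Q_f$ is a polynomial of degree at most $n$, and its coefficient of $s^n$ is $\kappa I(f)$. Lemma 4.3 with $\beta=1$ supplies an $f$ with $I(f)\neq0$.

*The fibres are irreducible.* Take such an $f$. Since $n\ge1$, there is a real $c$ with $Q_f'(c)\ne0$. Let $B\in\mathcal B(M_1)$ be self-adjoint with trace zero. Define
$$h_{1,u}=\langle e^{-f(c+uB)}\cdot,\cdot\rangle\quad\text{on }U,$$
and $h_{1,u}=h_1$ elsewhere. On $U$, the function $\ell(h_{1,u})=-cm_1f$ is independent of $u$. So a single metric on $\mathcal F$ is compatible with all the $h_{1,u}$.

Here $Z_u=-fB$. Theorem 2.1 and Lemma 1.6 give
$$\partial_u\log\rho^p_\varphi=\tfrac12\operatorname{Tr}_\tau\big(B\,Q_f(c+uB)\big).\tag{8}$$
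This vanishes by assumption. Its derivative at $u=0$ is $\frac12Q_f'(c)\operatorname{Tr}_\tau B^2$, so $B=0$ by faithfulness. Every self-adjoint element of $\mathcal B(M_1)$ is thus a scalar, and $M_1$ is irreducible. Exchanging the bundles gives the same conclusion for $M_2$.

*The dimensions agree.* For any real $f\in C_c^\infty(U)$, the metrics $h_{j,u}=e^{-uf/m_j}h_j$ are compatible. Theorem 2.1 and Lemma 1.6 give
$$0=2\,\partial_u\log\rho^p_\varphi=\int_Uf\,\big(\chi(uf/m_1)-\chi(w+uf/m_2)\big).\tag{9}$$
The coefficient of $u^n$ on the right is $\kappa(m_1^{-n}-m_2^{-n})I(f)$. Taking $I(f)\ne0$ shows that $m_1=m_2=m$.

*The isomorphism is pluriharmonic.* Now take the coefficient of $u^{n-1}$ in (9). The two contributions of $\chi_{n-1}$ cancel, and lower terms contribute nothing. What remains is
$$-n\kappa\,m^{1-n}\int_Uf\,(i\partial\bar\partial f)^{n-1}\wedge i\partial\bar\partial w=0.$$
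This holds for all $f$. Lemma 4.3 gives $\partial\bar\partial w=0$ on $U$, and hence $\partial\bar\partial\psi=0$ there. The centre of $U$ was arbitrary, so condition 3 follows. ∎

## §5. Calculations

**5.1. Proposition.** *Let $X$ be a compact Riemann surface with any Hermitian metric $g$. Take $\mathcal A=\mathbb C$, $\mathcal E=\mathcal F=X\times\mathbb C^2$ and $\varphi=\mathrm{id}$. Let $h_2$ be the standard metric, and let $h_{1,u}=\operatorname{diag}(e^{-uf},e^{uf})$ for a real smooth function $f$. Then, for $p=0,1$,*
$$\rho^p_\varphi(u)=\exp\Big(-\frac{u^2}{8\pi}\int_X|df|^2\,\mathrm{vol}_g\Big)\,\rho^p_\varphi(0).$$

*Proof.* The bundle is globally trivial, so the computation (8) applies with $U=X$, $c=0$ and $B=\operatorname{diag}(1,-1)$. By Lemma 4.2,
$$Q_f(s)=Q_f(0)+\frac s{2\pi}\int_Xf\,i\partial\bar\partial f=Q_f(0)-\frac s{4\pi}\int_X|df|^2\,\mathrm{vol}_g.$$
Hence
$$\partial_u\log\rho^p_\varphi=\tfrac12\big(Q_f(u)-Q_f(-u)\big)=-\frac u{4\pi}\int_X|df|^2\,\mathrm{vol}_g.$$
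Integrating in $u$ gives the formula. ∎

Every hypothesis of $(*)$ holds here. The metric $g$ is Kähler, finite rank bundles are of $D$-class, and $\det h_{1,u}=\det h_2=1$. The ranks are also equal and $\varphi$ is flat. Any nonconstant $f$ thus contradicts Theorems 6.8 and 6.12 of [CFM2].

### 5.2. The error in the earlier argument

Theorem 6.6 of [CFM2] asserts that the small time limit of $\operatorname{tr}^s_\tau(Z_ue^{-t\square}(x,x))$ is a multiple of the fibre trace of $Z_u$. In Proposition 5.1 that trace is zero. The limit, however, is
$$-f\big(\chi(uf)-\chi(-uf)\big)=-\frac u\pi\,f\,i\partial\bar\partial f.$$
The twisting curvature in formula (33) of [CFM2] omits $R(h)$. This term need not vanish on a flat bundle, because the flat connection is the Chern connection of $h$ only when $h$ is parallel.

There is a separate gap in the proof of Theorem 6.12. The correspondence in formula (38) there is defined using $g_u$. It is then differentiated in (39) as if it were independent of $u$, which is the assertion to be proved.

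### 5.3. Dependence on the Kähler metric

Independence of $g$ can fail even when the compatible pair is held fixed. For this remark alone we use [BGS, Theorem 1.23]. It says that changing a Kähler metric $g$ to another one $g'$ changes the logarithm of the Quillen metric of $(E,h)$ by a nonzero universal multiple of
$$\int_X\widetilde{\operatorname{Td}}(g,g')\operatorname{ch}(E,h).$$
The degree zero part of the Bott–Chern form $\widetilde{\operatorname{Td}}(g,g')$ is a nonzero multiple of $\sigma=\log(\mathrm{vol}_{g'}/\mathrm{vol}_g)$.

Take $n=2$ and $p=0$. Give the two trivial bundles of rank two the metrics $\operatorname{diag}(e^{-f},e^f)$ and the standard metric. Their Chern character forms differ by $(i\partial\bar\partial f/2\pi)^2$. So $\log\rho^0_\varphi$ changes by a nonzero multiple of
$$\int_X\sigma\,(i\partial\bar\partial f)^2=\int_Xf\,i\partial\bar\partial f\wedge i\partial\bar\partial\sigma.$$
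If $\sigma$ is nonconstant, it is not pluriharmonic, and Lemma 4.3 makes this integral nonzero for a suitable $f$. For example, take a product of two Riemann surfaces and multiply the metric of one factor by a nonconstant positive function on that factor.
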